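# A $p$-adic Abel theorem and the regularized double shuffle relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho and Jafari proved that $p$-adic multiple zeta values satisfy the regularized double shuffle relations. We give a short proof. An iterated Coleman integral on the line is continuous in its poles, even when they collide. Cutting the integral from $0$ to $1$ at points that approach $1$ geometrically then yields an analogue of Abel's limit theorem. The series shuffle relation and the regularization relation both follow directly from it.

## 1. Introduction

Fix a prime $p$, with $|p|=1/p$, and a branch of the $p$-adic logarithm, with $\log p=a\in\mathbf Q_p$. An *index* is a tuple $\mathbf n=(n_1,\dots,n_m)$ of positive integers. Let $X_m\subset\mathbf G_m^m$ be the set where $x_i\cdots x_j\ne1$ for all $i\le j$. The multiple polylogarithm is the Coleman function on $X_m$ given near the origin by
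$$\mathrm{Li}_{\mathbf n}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}}.$$
The same series at $(1,\dots,1,x)$ defines the one-variable Coleman function $\mathrm{Li}_{\mathbf n}(x)$. For the empty index both functions are $1$.

Suppose that near $x=1$ a function is a finite sum $f(x)=\sum_k f_k(1-x)\log^k(1-x)$, where the $f_k$ are convergent power series. Put
$$[f]=\sum_k f_k(0)\,T^k.$$
The integral and series regularized $p$-adic multiple zeta values are
$$\zeta^I(\mathbf n)=[\mathrm{Li}_{\mathbf n}(x)],\qquad \zeta^S(\mathbf n)=[\mathrm{Li}_{\mathbf n}(x,\dots,x)].$$
Furusho and Jafari phrase the second definition in terms of a tangential base point. We check in §6 that it gives the same polynomial. For $n_m>1$, the polynomial $\zeta^I(\mathbf n)$ is a constant, Furusho's $p$-adic multiple zeta value $\zeta_p(\mathbf n)$.

Define a linear map $\mathbb L$ on $\mathbf Q_p[T]$ by
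$$\mathbb L(e^{Tu})=\exp\Big(-\sum_{k\ge1}\zeta^I(k)\frac{u^k}{k}\Big).$$

**Theorem 1** (Furusho–Jafari [FJ, Theorem 0.1]).

1. The polynomial $\zeta^S(\mathbf n)$ lies in $\mathbf Q_p[T]$ and is independent of the branch $a$.
2. If $n_m>1$, then $\zeta^S(\mathbf n)=\zeta_p(\mathbf n)$.
3. The values $\zeta^S$ satisfy the series shuffle relation, the values $\zeta^I$ satisfy the integral shuffle relation, and $\zeta^S(\mathbf n)=\mathbb L(\zeta^I(\mathbf n))$ for every index $\mathbf n$.

The series shuffle relation, for indices of lengths $m$ and $m'$, is
$$\zeta^S(\mathbf n)\,\zeta^S(\mathbf n')=\sum_\sigma\zeta^S(\sigma(\mathbf n,\mathbf n')).$$
Here $\sigma$ runs over the surjections $\{1,\dots,m+m'\}\to\{1,\dots,d\}$, for all $d$, that are strictly increasing on the first $m$ and on the last $m'$ elements. The $i$-th entry of $\sigma(\mathbf n,\mathbf n')$ is the sum of the entries of $(\mathbf n,\mathbf n')$ in the positions $\sigma^{-1}(i)$. The integral shuffle relation says that $\zeta^I$ is multiplicative for the shuffle product of words, where $\mathbf n$ corresponds to the word $\eta\,\omega^{n_1-1}\cdots\eta\,\omega^{n_m-1}$.

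### Earlier proofs

Furusho [F1] defined $\zeta_p$ and proved the integral shuffle relation. The series shuffle relation is harder, because the defining series do not converge anywhere near $1$.

Besser and Furusho [BF] proved it for indices with last entry greater than $1$, by developing tangential base points on $\overline{\mathcal M}_{0,5}$. Furusho and Jafari proved Theorem 1 on $\overline{\mathcal M}_{0,m+3}$. They propagate identities along three boundary divisors and construct a tangential morphism invariant under the symmetric group. A separate induction then gives the regularization relation.

There is also a route through associators. Ünver [Ü] proved the $p$-adic pentagon equation, and Furusho [F3] proved that the pentagon equation implies the regularized double shuffle relations. Other proofs of this implication are in [HS] together with [F4], and in [Ma]. This route gives the algebraic relations, with $\zeta^S$ defined by the series shuffle rule rather than by polylogarithms. A motivic argument is described in [F2].

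### What is new

We give a direct analytic proof of the following limit formula, from which Theorem 1 follows in a few lines. Write $Z(\mathbf n)=\zeta^I(\mathbf n)|_{T=0}$, and write $1^r$ for the index consisting of $r$ ones.

**Theorem 2** ($p$-adic Abel theorem). Let $\mathbf n$ end in exactly $l\ge0$ ones, and let $b_1,\dots,b_m$ be positive integers. Then
$$\big[\mathrm{Li}_{\mathbf n}(x^{b_1},\dots,x^{b_m})\big]=\sum_{r=0}^{l}Z(n_1,\dots,n_{m-r})\,\big[\mathrm{Li}_{1^r}(x^{b_{m-r+1}},\dots,x^{b_m})\big].$$
In particular, if $n_m>1$, the left side equals $\zeta_p(\mathbf n)$.

The proof takes place on the affine line. Its tools are integration by parts, compactness and the ultrametric inequality. It uses no compactified moduli spaces, boundary strata, pentagon equation or motives. Tangential base points occur only in §6, to translate the definition of [FJ].

The diagonal regularization and the use of Newton's identity in §5 follow Goncharov [Go, §7]. Separating a near zone from a far zone is in the spirit of Drinfeld's asymptotic analysis of the KZ equation [Dr].

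## 2. Background

We use three standard facts about $p$-adic integration.

**(A) Formal properties** ([Vo, Theorem B], [Be, §2]). On a smooth geometrically connected variety over a finite extension of $\mathbf Q_p$, Coleman functions form a ring of locally analytic functions. They are stable under differentiation and under pullback by morphisms. A Coleman function that vanishes on a nonempty open set is zero. An integrable system $dF=F\Omega$, with $\Omega$ a strictly upper triangular matrix of regular forms, has a unique Coleman solution with a given value at a given point.

**(B) Coleman integration on the line** ([Co], [CdS, §2], [Ber]). Let $V$ be an open disc in the $w$-line with finitely many disjoint closed discs or points removed. There is a ring of locally analytic functions on $V$ on which $d/dw$ is surjective, with kernel the constants. It contains the ring $\mathcal O(V)$ of rigid analytic functions, and it contains $\log(w-e)$ for $e\notin V$. Iterated integrals of analytic forms on $V$ are therefore defined by
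$$\int_P^Q\omega_1\cdots\omega_N=\int_P^Q\Big(\int_P^w\omega_1\cdots\omega_{N-1}\Big)\omega_N .$$
For forms $d\log g$, with $g$ a polynomial, these agree with the integrals given by (A). Indeed, Vologodsky's integral on a curve is the Berkovich–Coleman integral along a canonical path in the dual graph [KL, §1.2]. For a punctured line that graph is a tree, so there is only one path.

**(C) The branch** ([F1, Proposition 2.3 and the proof of Theorem 2.13]). The one-variable values $\zeta^I(\mathbf n)\in\mathbf Q_p[T]$ do not depend on $a$.

Since primitives are unique up to a constant, iterated integrals obey integration by parts, the shuffle formula, and Chen's formula
$$\int_P^R W=\sum_{W=W'W''}\int_P^QW'\int_Q^RW''.$$

### The differential equation

Differentiating the series shows that $\partial\,\mathrm{Li}_{\mathbf n}/\partial x_i=x_i^{-1}\mathrm{Li}_{\dots,n_i-1,\dots}$ if $n_i>1$. If $n_i=1$, and $\mathbf n^-$ denotes $\mathbf n$ with $n_i$ deleted, then
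$$\frac{\partial\,\mathrm{Li}_{\mathbf n}}{\partial x_i}=\frac{\mathrm{Li}_{\mathbf n^-}(\dots,x_{i-1}x_i,x_{i+1},\dots)}{1-x_i}-\frac{\mathrm{Li}_{\mathbf n^-}(\dots,x_{i-1},x_ix_{i+1},\dots)}{x_i(1-x_i)}.$$
For $i=1$ the argument $x_{i-1}x_i$ is omitted. For $i=m$ the second term is omitted.

List all polylogarithms obtained by repeated differentiation, in order of increasing weight, as a row vector $F=(1,\dots,\mathrm{Li}_{\mathbf n})$. We obtain the integrable unipotent system by which $\mathrm{Li}_{\mathbf n}$ is defined:
$$dF=F\Omega. \tag{1}$$
The entries of $\Omega$ are integer combinations of the forms $d\log x_i$ and $d\log(1-x_i\cdots x_j)$. Every nonconstant entry of $F$ has last argument $x_i\cdots x_m$ for some $i$. In particular, the first row of $\Omega$ involves only the forms $d\log(1-x_i\cdots x_m)$.

Restricting (1) to the line $w\mapsto P+w(Q-P)$ gives $F(Q)=F(P)M$. Here the *transport matrix* $M$ is the finite sum of iterated integrals $1+\int_0^1\Omega+\int_0^1\Omega\Omega+\cdots$.

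### The bracket

Pull (1) back along $x\mapsto(x^{b_1},\dots,x^{b_m})$. By (B), on a small punctured disc about $1$ the resulting system is solved by termwise integration. Hence the brackets in §1 are defined.

Since $\log$ is bounded on $\mathbf Q_p^\times$,
$$f(x)-[f]\big(\log(1-x)\big)\longrightarrow0\qquad(x\to1\text{ in }\mathbf Q_p). \tag{2}$$
Conversely,
$$\text{if }\lim_{h\to\infty}f(1-\lambda p^h)=0\text{ for all }\lambda\in\mathbf Z_p^\times,\text{ then }[f]=0. \tag{3}$$
To see this, let $h$ run through the powers of $p$. Then $\log(\lambda p^h)\to\log\lambda$, so by (2) the polynomial $[f]$ vanishes at the infinitely many points $\log\lambda$. Thus $[f]$ depends only on the function $f$, and $f\mapsto[f]$ is a ring homomorphism.

## 3. Continuity in the poles

**Lemma 3.** Fix $P,Q\in\overline{\mathbf Q}_p$ and a degree bound. Then
$$\int_P^Q d\log g_1\cdots d\log g_N$$
is a continuous function of the coefficients of the polynomials $g_i\in\overline{\mathbf Q}_p[w]$, on the set where all $g_i(P)g_i(Q)\neq0$.

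The roots are allowed to collide and to escape to infinity.

*Proof.* Fix $g_1,\dots,g_N$, and let $e_1,\dots,e_s$ be their distinct roots. Take an open disc containing these roots and $P,Q$. Remove disjoint closed discs of positive radius about the roots, avoiding $P$ and $Q$, and call the result $V$.

Each $|g_i|$ is bounded away from zero on $V$. So if $\tilde g_i\to g_i$, then eventually $\tilde g_i$ has no zero on $V$, and $\tilde g_i'/\tilde g_i\to g_i'/g_i$ uniformly on $V$. It therefore suffices to show that $\int_P^Q\omega_1\cdots\omega_N$ is continuous in the analytic forms $\omega_i$ on $V$, for uniform convergence on affinoid subsets. We use induction on $N$, the case $N=0$ being trivial.

By the Mittag-Leffler decomposition, an element of $\mathcal O(V)$ is the sum of a power series on the disc and power series in the $(w-e_k)^{-1}$. Termwise integration gives
$$\omega_i=dG_i+\sum_k\rho_{ik}\frac{dw}{w-e_k},\qquad G_i\in\mathcal O(V).$$
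The residues $\rho_{ik}$ depend continuously on $\omega_i$. So does $G_i$, because the factors $|1/\nu|\le\nu$ introduced by integration are absorbed by an arbitrarily small change of radii.

Expand the integral multilinearly. A term containing no $dG_i$ is a fixed number times a product of residues, so it is continuous. For any other term, integrate by parts:
$$\int_P^Q\cdots\alpha\,(dG)\,\beta\cdots=\int_P^Q\cdots\alpha\,(G\beta)\cdots-\int_P^Q\cdots(G\alpha)\,\beta\cdots .$$
If $dG$ is the last letter, the first term on the right means $G(Q)\int_P^Q\cdots\alpha$. If it is the first letter, the second integral means $G(P)\int_P^Q\beta\cdots$. The integrals on the right have length $N-1$, so they are continuous by induction. ∎

Put $\omega=dy/y$ and $\eta(u)=-d\log(1-uy)$. For a word beginning with some $\eta(u)$, the integral $\int_0^y$ is defined by taking successive primitives that vanish at $0$.

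**Lemma 4.** Let $u_i=x_i\cdots x_m$. Whenever the left side is defined,
$$\mathrm{Li}_{\mathbf n}(x_1,\dots,x_{m-1},x_my)=\int_0^y\eta(u_1)\,\omega^{n_1-1}\cdots\eta(u_m)\,\omega^{n_m-1}.$$

*Proof.* By induction on the weight, both sides have the same derivative in $y$. It remains to show that $\mathrm{Li}_{\mathbf n}(x',t)\to0$ as $t\to0$, for each fixed $x'\in X_{m-1}$. (This is the counterpart of [FJ, Lemma 5.2].) For $m=1$ it is clear.

For $m>1$, choose $x''\in X_{m-1}$ close to the origin. The power series give $F(x'',t)\to(1,0,\dots,0)$. Transport along the line from $(x'',t)$ to $(x',t)$ gives $F(x',t)=F(x'',t)M_t$. By Lemma 3, $M_t$ has a limit as $t\to0$. The first row of this limit is $(1,0,\dots,0)$, because the forms $d\log(1-x_i\cdots x_{m-1}t)$ vanish at $t=0$. Hence $F(x',t)\to(1,0,\dots,0)$. ∎

## 4. Proof of Theorem 2

Put $c_k=b_k+\dots+b_m-1\ge0$, and consider the word
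$$\omega_1\cdots\omega_N=\eta(x^{c_1})\,\omega^{n_1-1}\cdots\eta(x^{c_m})\,\omega^{n_m-1}.$$
Its letters are forms in $y$ that depend on a parameter $x$. With indices running from $0$ to $N$, define:

- $L_x(y)$, the row vector with entries $\int_0^y\omega_1\cdots\omega_\nu$;
- $M_x(P,Q)$, the upper triangular unipotent matrix with entries $\int_P^Q\omega_{\mu+1}\cdots\omega_\nu$;
- $E_x(P,Q)$, the same matrix with every letter $\omega=dy/y$ replaced by $0$.

The last matrix is also defined for $P=0$. Chen's formula gives
$$L_x(Q)=L_x(P)M_x(P,Q),\qquad E_x(0,Q)=E_x(0,P)E_x(P,Q). \tag{4}$$
We use the maximum norm on vectors and matrices.

The entries of $L_1$ are one-variable multiple polylogarithms. Let $\mathbf z=[L_1]\big|_{T=0}$, and put
$$\Delta_x(y)=L_x(y)-\mathbf z\,E_x(0,y).$$
By Lemma 4, the last entry of $\Delta_x(x)$ is
$$\mathrm{Li}_{\mathbf n}(x^{b_1},\dots,x^{b_m})-\sum_{r=0}^lZ(n_1,\dots,n_{m-r})\,\mathrm{Li}_{1^r}(x^{b_{m-r+1}},\dots,x^{b_m}).$$
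Fix $\lambda\in\mathbf Z_p^\times$, and put $y_j=1-\lambda p^j$ for $j\ge1$. By (3), it suffices to prove that $\Delta_x(x)\to0$ when $x=y_h$ and $h\to\infty$.

**Step 1: the parameter $x=1$.** We have $dL_1=L_1\big(A\frac{dy}y+B\frac{dy}{1-y}\big)$. Here $A$ and $B$ are the superdiagonal $0$–$1$ matrices marking the positions of the letters $\omega$ and $\eta$ respectively. Multiplying by $y-1$ and taking brackets gives $\frac d{dT}[L_1]=-[L_1]B$. Hence $[L_1]=\mathbf z\,e^{-BT}$, whose last entry reads
$$\zeta^I(\mathbf n)=\sum_{r=0}^lZ(n_1,\dots,n_{m-r})\frac{(-T)^r}{r!}. \tag{5}$$
Also $E_1(0,y)=e^{-B\log(1-y)}$. So (2) shows that
$$L_1(y_j)\text{ is bounded and }\Delta_1(y_j)\to0\qquad(j\to\infty). \tag{6}$$

**Step 2: from $0$ to $y_j$.** Fix $j$, and let $x\to1$ in $\mathbf Z_p^\times$. The entries of $L_x(p)$ are given by polylogarithm series that converge uniformly in $x$, so $L_x(p)\to L_1(p)$. Lemma 3 gives $M_x(p,y_j)\to M_1(p,y_j)$ and $E_x(0,y_j)\to E_1(0,y_j)$. By (4),
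$$L_x(y_j)\to L_1(y_j),\qquad \Delta_x(y_j)\to\Delta_1(y_j). \tag{7}$$

**Step 3: from $y_j$ to $x=y_h$.** We claim that there are $C\ge1$ and a sequence $\varepsilon_j\to0$ such that, for all large $h$ and all $j<h$,
$$|E_x(y_j,x)|\le C^N,\qquad |M_x(y_j,x)-E_x(y_j,x)|\le C^N\varepsilon_j. \tag{8}$$

First consider one step, from $y_i$ to $y_{i+1}$, where $j\le i<h$. The substitution $y=1-\lambda p^iw$ turns it into the step from $w=1$ to $w=p$. The forms become
$$\omega=d\log(1-\delta w),\qquad \eta(x^{c_k})=-d\log(w+e_k),$$
where
$$\delta=\lambda p^i,\qquad e_k=\frac{x^{-c_k}-1}{\lambda p^i}=p^{h-i}\sum_{\nu=1}^{c_k}x^{-\nu}\equiv c_k\,p^{h-i}\pmod{p^h}.$$

The set $\{0\}\cup\{c_kp^\nu:1\le k\le m,\ \nu\ge0\}$ is compact in $\mathbf Q_p$. It consists of nonnegative integers, so it has a compact neighbourhood $S$ containing neither $-1$ nor $-p$. For large $h$, every $e_k$ lies in $S$, for every $i$.

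By Lemma 3, the integral from $w=1$ to $w=p$ of each subword is a continuous function of $(e_1,\dots,e_m,\delta)$ on the compact set $S^m\times p\mathbf Z_p$. These finitely many functions are bounded by some $C\ge1$. If the subword contains $\omega$, the function vanishes at $\delta=0$. By uniform continuity it is then at most $\varepsilon_j$ in absolute value for $|\delta|\le p^{-j}$, where $\varepsilon_j\to0$.

Now let $W$ be a subword. Chen's formula gives
$$\int_{y_j}^{y_h}W=\sum_{W=W_j\cdots W_{h-1}}\ \prod_{i=j}^{h-1}\int_{y_i}^{y_{i+1}}W_i.$$
In each term at most $N$ of the words $W_i$ are nonempty. Each term therefore has absolute value at most $C^N$, and at most $C^N\varepsilon_j$ if $W$ contains $\omega$. By the ultrametric inequality the same bounds hold for the sum, however many terms it has. This proves (8).

**Conclusion.** By (4),
$$\Delta_x(x)=L_x(y_j)\big(M_x(y_j,x)-E_x(y_j,x)\big)+\Delta_x(y_j)\,E_x(y_j,x).$$
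Let $x=y_h$ and $h\to\infty$, with $j$ fixed. By (7) and (8),
$$\limsup_{h\to\infty}|\Delta_x(x)|\le C^N\max\big(\varepsilon_j|L_1(y_j)|,\ |\Delta_1(y_j)|\big).$$
By (6), the right side tends to $0$ as $j\to\infty$. ∎

## 5. Proof of Theorem 1

Theorem 2 with all $b_i=1$ reads
$$\zeta^S(\mathbf n)=\sum_{r=0}^lZ(n_1,\dots,n_{m-r})\,\zeta^S(1^r). \tag{9}$$
The case $l=0$ is part 2.

**Integral shuffle.** Apply the bracket to the shuffle formula for the integrals $\mathrm{Li}_{\mathbf n}(x)=\int_0^x\eta(1)\omega^{n_1-1}\cdots\eta(1)\omega^{n_m-1}$.

**Series shuffle.** Multiplying power series gives
$$\mathrm{Li}_{\mathbf n}(x,\dots,x)\,\mathrm{Li}_{\mathbf n'}(x,\dots,x)=\sum_\sigma\mathrm{Li}_{\sigma(\mathbf n,\mathbf n')}(x^{b_1},\dots,x^{b_d}),\qquad b_i=\#\sigma^{-1}(i).$$
By (A), this is an identity of Coleman functions of $x$. If the $i$-th entry of $\sigma(\mathbf n,\mathbf n')$ is $1$, then $b_i=1$. By Theorem 2, the bracket depends only on the exponents at the trailing ones. So the bracket of the term indexed by $\sigma$ is $\zeta^S(\sigma(\mathbf n,\mathbf n'))$, and the relation follows.

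**Regularization.** The series shuffle product is the multiplication rule for the linearly independent formal series $\sum_{k_1<\dots<k_m}t_{k_1}^{n_1}\cdots t_{k_m}^{n_m}$. Among these, $1^r$ gives the $r$-th elementary symmetric function and $(k)$ gives the $k$-th power sum. Newton's identity and the series shuffle relation therefore give
$$\sum_{r\ge0}\zeta^S(1^r)u^r=\exp\Big(-\sum_{k\ge1}\zeta^S(k)\frac{(-u)^k}k\Big)=\mathbb L(e^{-Tu}).$$
The last equality holds because $\zeta^S(k)=\zeta^I(k)$ by definition. Thus $\mathbb L\big((-T)^r/r!\big)=\zeta^S(1^r)$. Applying $\mathbb L$ to (5) and comparing with (9) gives $\mathbb L(\zeta^I(\mathbf n))=\zeta^S(\mathbf n)$. This proves part 3.

Part 1 follows from this last identity and (C). ∎

**Remark.** The corresponding relations for Deligne's $p$-adic multiple zeta values are deduced in [FJ, §7] from Theorem 1, Racinet's group theorem [Ra] and a formula of [F2]. That deduction applies unchanged.

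## 6. Agreement with the tangential definition

We recall the definition of [FJ, §§3–4] in convenient coordinates. Put
$$s=1-x_1\cdots x_m,\qquad \beta_i=\frac{1-x_1\cdots x_i}{s},$$
so that $\beta_0=0$ and $\beta_m=1$. The coordinates of [FJ] are $z_i=\beta_i/\beta_{i+1}$ for $i<m$, and $z_m=s$. We have
$$x_i=\frac{1-\beta_is}{1-\beta_{i-1}s},\qquad 1-x_i\cdots x_j=\frac{s(\beta_j-\beta_{i-1})}{1-\beta_{i-1}s}.$$
Hence $\Omega$ is a combination, with constant matrix coefficients, of $d\log s$, the $d\log(\beta_j-\beta_i)$ and the $d\log(1-\beta_is)$.

Let $D$ be the part of the divisor $s=0$ where $\beta_0,\dots,\beta_m$ are distinct. Its punctured normal bundle is $D\times\mathbf G_m$, with coordinates $(\beta,s)$. The residue system $\Omega^D$ on it is obtained by deleting the terms $d\log(1-\beta_is)$. The tangential continuation $F^D$ of $F$ is a Coleman solution of this system. For fixed $\beta$, it is a polynomial in $\log s$.

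Fix a point $\beta$ of good reduction, meaning that the $\beta_i$ are integral and have distinct reductions. Such a point exists over an unramified extension of $\mathbf Q_p$. There, tangential continuation is given by the constant term of the local expansion in $s$ [BF, §§3–4]. In other words,
$$F(\beta,s)-F^D(\beta,s)\to0\qquad(s\to0\text{ in }\mathbf Q_p). \tag{10}$$
Furusho and Jafari define the series regularized value to be the last entry of $F^D(\beta^0,mt)$, where $\beta^0_i=i/m$, viewed as a polynomial in $T=\log t$.

On the diagonal $(x,\dots,x)$ we have $s=1-x^m$ and $\beta_i(x)=(1-x^i)/(1-x^m)$. Thus $\beta(x)\to\beta^0$ as $x\to1$. By Lemma 3, the transport matrix of $\Omega$ along the line from $(\beta,s)$ to $(\beta(x),s)$ tends to the transport matrix of $\Omega^D$ from $\beta$ to $\beta^0$ at constant $s$. Since $F^D(\beta,s)$ is bounded, (10) gives
$$F(x,\dots,x)-F^D(\beta^0,1-x^m)\to0\qquad(x\to1\text{ in }\mathbf Q_p).$$
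Finally, $\log(1-x^m)-\log(m(1-x))\to0$. By (3), the polynomial of Furusho and Jafari equals $[\mathrm{Li}_{\mathbf n}(x,\dots,x)]$. This includes the primes $p\le m$, at which $\beta^0$ has bad reduction. ∎

## References

[Be] A. Besser, *$p$-adic Arakelov theory*, J. Number Theory 111 (2005).

[Ber] V. Berkovich, *Integration of one-forms on $p$-adic analytic spaces*, Ann. of Math. Studies 162 (2007).

[BF] A. Besser and H. Furusho, *The double shuffle relations for $p$-adic multiple zeta values*, Contemp. Math. 416 (2006), 9–29.

[Co] R. Coleman, *Dilogarithms, regulators and $p$-adic $L$-functions*, Invent. Math. 69 (1982), 171–208.

[CdS] R. Coleman and E. de Shalit, *$p$-adic regulators on curves and special values of $p$-adic $L$-functions*, Invent. Math. 93 (1988), 239–266.

[Dr] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$*, Leningrad Math. J. 2 (1991).

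[F1] H. Furusho, *$p$-adic multiple zeta values I*, Invent. Math. 155 (2004); arXiv:math/0304085.

[F2] H. Furusho, *$p$-adic multiple zeta values II*, Amer. J. Math. 129 (2007); arXiv:math/0506117.

[F3] H. Furusho, *Double shuffle relation for associators*, Ann. of Math. 174 (2011); arXiv:0808.0319.

[F4] H. Furusho, *The pentagon equation and the confluence relations*, arXiv:1809.00789.

[FJ] H. Furusho and A. Jafari, *Regularization and generalized double shuffle relations for $p$-adic multiple zeta values*, Compos. Math. 143 (2007); arXiv:math/0510681.

[Go] A. Goncharov, *Periods and mixed motives*, arXiv:math/0202154.

[HS] M. Hirose and N. Sato, *Iterated integrals on $\mathbf P^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values*, arXiv:1801.03807.

[KL] E. Katz and D. Litt, *$p$-adic iterated integration and the Frobenius and monodromy operators on semistable curves*, arXiv:2202.05340.

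[Ma] N. Markarian, *Multiplicative convolution and double shuffle relations*, arXiv:2604.26357.

[Ra] G. Racinet, *Doubles mélanges des polylogarithmes multiples aux racines de l'unité*, Publ. Math. IHÉS 95 (2002).

[Ü] S. Ünver, *Drinfel'd–Ihara relations for the crystalline Frobenius*, arXiv:math/0310386.

[Vo] V. Vologodsky, *Hodge structure on the fundamental group and its application to $p$-adic integration*, Moscow Math. J. 3 (2003); arXiv:math/0108109.
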